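\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\out}{out}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1: #2.}}

\title[Hopf's theorem without pinching]{Failure of Hopf's ergodicity theorem
on negatively curved surfaces of bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction and statements}

This paper shows that, on a complete surface of negative curvature and bounded
geometry, the geodesic flow can be conservative without being ergodic.

\smallskip
Surfaces are connected and oriented, and metrics are $C^\infty$. For a complete
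surface $\Sigma$ we write $K$ for the curvature, $g_t$ for the geodesic flow on
the unit tangent bundle $S\Sigma$, $\gamma_v$ for the geodesic tangent to $v$,
and $m$ for the Liouville measure. The set of unit vectors based in
$Q\subset\Sigma$ is denoted by $SQ$. The flow is \emph{conservative} if its
wandering sets are null. By Hopf's criterion (see \cite[Chapter 1]{aa}), this
holds as soon as almost every ray $\gamma_v([0,+\infty))$ spends an infinite
time in some compact set. The surface has \emph{bounded geometry} if its
injectivity radius is positive and $\nabla^jK$ is bounded for every $j\ge0$.

\medskip
A classical theorem of E.~Hopf \cite{hopf} states that a conservative geodesic
flow is ergodic, whether the area is finite or not, provided that
$$
-b^2\le K\le -a^2<0\qquad\text{and}\qquad \sup|\nabla K|<+\infty .
$$
It is one of the implications of the Hopf--Tsuji--Sullivan theorem
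\cite{sullivan,kaim}. How far the curvature may be allowed to approach zero is
an old question. For closed surfaces of genus at least two with $K\le0$,
Ya.~Pesin \cite{pesin} proved ergodicity on the complement of the \emph{flat set}
$$
\Lambda=\{v\in S\Sigma : K(\gamma_v(t))=0\text{ for all }t\in\R\},
$$
and F.~Rodriguez Hertz, J.~Rodriguez Hertz and W.~Wu \cite{rrw} have recently
proved that $m(\Lambda)=0$. Related recent work includes \cite{lef,ll} and, for
noncompact surfaces, \cite{noncompact}. For Patterson--Sullivan measures,
G.~Link and J.-C.~Picaud \cite{lp} extended the Hopf--Tsuji--Sullivan theorem to
rank one manifolds, with no negative upper bound on the curvature.

\smallskip
These results lead to the question of whether Hopf's theorem itself remains true
for $K\le0$, or at least for $K<0$. We answer it in the negative.

\begin{theo}\label{thmneg}
There is a complete surface of bounded geometry, with $-1\le K<0$ everywhere,
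whose geodesic flow is conservative and has no ergodic component of positive
Liouville measure. Brownian motion on this surface is recurrent.
\end{theo}

The same construction shows that conservativity cannot replace compactness in
the theorem of \cite{rrw}.

\begin{theo}\label{thmflat}
There is a complete surface of bounded geometry, with $-1\le K\le0$, whose
geodesic flow is conservative and for which both $\Lambda$ and its complement
have positive Liouville measure.
\end{theo}

In the first part of the paper, which is short, we show that recurrence has to be
extremely slow in any example as in Theorem~\ref{thmflat}
(Theorem~\ref{thmrate}). The examples are built in the second part. They are
planes with infinitely many handles, arranged along sparse concentric circles.
The main tool is Proposition~\ref{propwall}: a wall of handles can send back a
proportion $q$ of the outgoing geodesics, while damaging a given invariant set
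only by a proportion $q^2$. We then use proportions $q_k$ with $\sum q_k=+\infty$
and $\sum q_k^2<+\infty$. The lemmas on smoothing, on short loops and on
conformal changes are gathered in an Appendix.

\smallskip
Forcing recurrence by a sequence of distant barriers is an idea known from the
wind-tree model \cite{troub}, and arrays of retroreflectors were studied in
\cite{fs}. Our induction is a geometric form of cutting and stacking.

\medskip
Two known facts will be needed.
\begin{enumerate}[(F1)]
\item (\cite{gk}; see also \cite{psu}.) Let $X$ be the generator of $g_t$ and
$X_\perp$ a horizontal unit field orthogonal to it. Write $u=\sum u_k$ for the
Fourier expansion of a function along the fibres of $S\Sigma$. For a suitable
sign of $X_\perp$, the operators $\eta_\pm=(X\pm iX_\perp)/2$ shift the degree
by $\pm1$. If $K\le0$ and $u$ is smooth with compact support, then
$\|\eta_-u_k\|\le\|\eta_+u_k\|$ in $L^2(m)$ for $k\ge0$.
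\item (\cite{br}; see \cite[Section 2]{gui}.) On a compact connected surface with
$K<0$ and nonempty strictly convex boundary, almost every geodesic reaches the
boundary in both time directions.
\end{enumerate}

\section{Polynomial recurrence implies a null flat set}

For a compact set $Q$, the measure of $\bigcup_{|t|\le T}g_t(SQ)$ is always
$O(T)$. Any power saving rules out the phenomenon of Theorem~\ref{thmflat}.

\begin{theo}\label{thmrate}
Let $\Sigma$ be a complete surface with $K\le0$ and $K\not\equiv0$, such that
every $\nabla^jK$ is bounded. Assume that there is $\eps>0$ such that, for every
compact set $Q\subset\Sigma$,
$$
m\Bigl(\bigcup_{|t|\le T}g_t(SQ)\Bigr)=O(T^{1-\eps})\qquad\text{as }T\to+\infty .
$$
Then $m(\Lambda)=0$.
\end{theo}

The closed case is contained in \cite{rrw}. We deduce the theorem from the
following consequence of (F1).

\begin{lema}\label{lemfourier}
If $K\le 0$ and $u$ is a Lipschitz function with compact support on $S\Sigma$,
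then $\|\eta_+u_0\|^2\le2\|Xu\|\,\|\eta_+u\|$.
\end{lema}

\begin{proof}
By density we may assume that $u$ is smooth. Put $a_k=\|\eta_+u_k\|$. Since
$(Xu)_{k+1}=\eta_+u_k+\eta_-u_{k+2}$, fact (F1) gives
$a_k-a_{k+2}\le\|(Xu)_{k+1}\|$ for $k\ge0$. Multiply by $a_k+a_{k+2}$, sum over
even $k\ge0$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmrate}]
Let $\Lambda'$ be the support of $m|_\Lambda$, an invariant subset of $\Lambda$.
The differential of a smooth function vanishes almost everywhere on its zero set.
Iterating this remark, we see that $K$ vanishes to infinite order along the
geodesics of $\Lambda'$.

Lift such a geodesic $\gamma$ to the universal cover, and write the metric in
Fermi coordinates as $G^2dx^2+dy^2$, with $\gamma(x)=(x,0)$. Then $G\ge1$. By
Taylor's formula and the equation $G_{yy}=-KG$, we have $|G_y|\le C_j|y|^j$ for
$|y|\le1$ and all $j$, with $C_j$ independent of $\gamma$. Let $\vartheta$ be the
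angle of a unit vector with $\partial_x$. Then $Xy=\sin\vartheta$, and both
$|X\vartheta|$ and $|X_\perp\vartheta|$ are at most $|G_y|$.

Fix a smooth compact connected domain $Q$ containing a closed disc $D$ on which
$K<0$. Put $w=T^{-\eps/2}$, and let $u$ be the supremum of the functions
$$
u_\gamma=\max\Bigl(0,\ 1-\frac{|x|}T-\frac{|y|}w-\frac{T|\vartheta|}w\Bigr)
$$
over all lifts $\gamma$ of geodesics with initial vector in $\Lambda'\cap SQ$.
(If there is none, then $m(\Lambda\cap SQ)=0$ already.) It descends to a
Lipschitz function with compact support on $S\Sigma$. Choose $j$ such that
$T^2w^{j-1}\to0$. For large $T$ we get $|Xu_\gamma|\le3/T$ and
$|X_\perp u_\gamma|\le3/w$, and these bounds pass to $u$.

A geodesic starting in the support of $u_\gamma$ satisfies $|\vartheta|\le2w/T$
and $|y|\le5w$ for $|t|\le2T$. It therefore crosses $\{x=0\}$ during this time,
within distance $1$ of $\gamma(0)$. Hence the support of $u$ has measure
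$O(T^{1-\eps})$, and Lemma~\ref{lemfourier} gives
$$
\int_\Sigma|\nabla u_0|^2=O\bigl(T^{1-\eps}/(Tw)\bigr)=O(T^{-\eps/2}).
$$
For large $T$, the fibre average $u_0$ vanishes on $D$. So $\int_Qu_0\to0$ by the
Poincar\'e inequality. As $u=1$ on $\Lambda'\cap SQ$, this set is null. Since $Q$
is arbitrarily large, the theorem follows.
\end{proof}

\section{From reflecting walls to non-ergodic flows}

We now turn to Theorems~\ref{thmneg} and~\ref{thmflat}. Unit tangent bundles of
conformal metrics are identified by rescaling the vectors. We denote by
$\sys\Sigma$ the infimum of the lengths of noncontractible loops. When $K\le0$, it
is twice the injectivity radius.

\subsection{Adding a wall to a conical surface}

\begin{defi}
A \emph{conical surface} is a complete surface $\Sigma$ with $K\le0$, together
with a compact domain $Q$, its \emph{core}, whose complement is isometric to
$$
\bigl(\{r>r_0\}\times\T,\ dr^2+r^2d\varphi^2\bigr),\qquad
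\T=\R/\Theta\Z,\quad \Theta\ge2\pi,\quad r_0>0 .
$$
\end{defi}

A vector $v$ \emph{escapes} if $\gamma_v(t)$ leaves every compact set as
$t\to+\infty$. It is \emph{scattered} if both $v$ and $-v$ escape. A geodesic
moving outwards in $\Sigma\setminus Q$ escapes without meeting $Q$ again, so these
are open conditions.

An escaping geodesic ends with a straight ray $r\sin(\theta-\varphi)=p$ along which
$\varphi\to\theta$. We put $\out(v)=(\theta,p)\in\T\times\R$. The map $\out$ is a
submersion whose fibres are the escaping orbits, and $|p|\le r_0$ if $v\in SQ$.
We write $\beta(v)=\theta$ and $\alpha(v)=\beta(-v)$, and we call these two angles
the \emph{ends} of $v$.

\begin{lema}\label{lemends}
\begin{enumerate}[1)]
\item Almost every scattered vector based at a point where $K<0$ has distinct ends.
\item The function $\beta-\alpha$ is constant near any scattered vector whose
geodesic avoids the support of $K$.
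\end{enumerate}
\end{lema}

\begin{proof}
For a variation of a scattered geodesic with normal Jacobi field $J$, the
derivatives of $\alpha$ and $\beta$ are the values of $J'$ near $-\infty$ and near
$+\infty$. Thus the derivative of $\beta-\alpha$ is $-\int KJ\,dt$, which gives 2).
If we take $J=1$ near $-\infty$, then $J\ge1$ everywhere by convexity. So
$\beta-\alpha$ is a submersion in case 1).
\end{proof}

For an open set $U\subset Q$ and a compact set $C\subset SQ$, put
\begin{align*}
N_\Sigma(U)&=\{v\in SU : \gamma_v(t)\notin U\text{ for all }t\ge1\},\\
V_\Sigma(C)&=\{v \text{ scattered} : \alpha(v)\ne\beta(v)\text{ and }
g_tv\notin C\text{ for all }t\in\R\}.
\end{align*}
The set $V_\Sigma(C)$ is open and invariant. We want to shrink sets of the first
kind while keeping sets of the second kind large.

\begin{defi}
Let $\nu$ be a finite absolutely continuous measure on $SQ$.

A \emph{return test} is a pair $(\nu,U)$, where $U\subset Q$ is open and $\nu$ is
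carried by the escaping vectors of $SU$.

An \emph{avoidance test} is a pair $(\nu,C)$, where $C\subset SQ$ is compact,
$C=-C$, and one of the following holds:
\begin{enumerate}[(a)]
\item $K<0$ at the footpoint of $\nu$-almost every vector;
\item $C$ contains every vector based in the support of $K$.
\end{enumerate}
\end{defi}

In the next statement, $A_0=1/2,A_1,A_2,\dots$ are the universal constants of
Lemma~\ref{lemplug}.

\begin{prop}\label{propwall}
Let $\Sigma$ be a conical surface with core $Q$, and let finitely many tests be
given. Let $q\in(0,1)$, $\eps>0$ and $r_1>r_0$. There is a conical surface
$\Sigma'$ whose core contains $Q\cup\{r\le r_1\}$ isometrically, as well as a
compact set $Z$ disjoint from it, such that
\begin{enumerate}[1)]
\item $K=0$ outside $Q\cup Z$, $|\nabla^jK|\le A_j$ on $Z$ for all $j$, and
$\sys\Sigma'\ge\min(\sys\Sigma,1/2)$;
\item for each given return test,
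$$\nu\bigl(N_{\Sigma'}(U)\bigr)\le(1-q)\,\nu\bigl(N_\Sigma(U)\bigr)+\eps;$$
\item for each given avoidance test,
$$\nu\bigl(V_{\Sigma'}(C\cup SZ)\bigr)\ge(1-q^2)\,\nu\bigl(V_\Sigma(C)\bigr)-\eps.$$
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: The directions to be closed.}
Since $\out$ is a submersion, the images of the measures $\nu$ under $\alpha$ and
$\beta$ have no atoms. Moreover $\alpha\ne\beta$ on $V_\Sigma(C)$. By
Lemma~\ref{lemarcs}, we can cut $\T$ into $n_0$ equal closed arcs, starting from
$0$, and find a union $A$ of some of them such that, for all the given tests,
\begin{align}
\nu\{v\in N_\Sigma(U):\beta(v)\in A\}&\ge q\,\nu\bigl(N_\Sigma(U)\bigr)-\eps/2,
\label{eqA1}\\
\nu\{v\in V_\Sigma(C):\alpha(v)\in A,\ \beta(v)\in A\}&\le
q^2\,\nu\bigl(V_\Sigma(C)\bigr)+\eps/2.\label{eqA2}
\end{align}
The set $A$ is now fixed.

\step2{The wall}
Let $\delta>0$ be small, let $w=\delta^2$, and let $L=L(w)$ be given by
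Lemma~\ref{lemplug}. Let $n$ be a multiple of $2n_0$, chosen very large once
$\delta$ and $L$ are fixed. Put
$$
\eta=\Theta/n,\qquad R=\delta/\eta .
$$
Thus $R$ is as large as we wish. The \emph{division points} $\varphi\in\eta\Z$ cut
the circle $\{r=R\}$ into arcs of length $\delta$. For each $j$ such that
$[j\eta,(j+1)\eta]\subset A$, let $I_j$ be the segment of length $\delta-4w$ which
is centred at the point $(R,(j+\frac12)\eta)$ and tangent there to the circle.

These segments come in pairs $I_{2i},I_{2i+1}$. Let $\tau$ be the half-turn about
the centre of $I_{2i}$, followed by the rotation $\varphi\mapsto\varphi+\eta$. This
local isometry preserves the orientation and maps $I_{2i}$ onto $I_{2i+1}$. Its
inverse is the half-turn about the centre of $I_{2i+1}$, followed by the rotation
by $-\eta$. Slit $\Sigma$ along both segments, and use $\tau$ to glue the inner
bank to the inner bank and the outer bank to the outer bank. This creates a handle
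with two cone points of angle $4\pi$. A geodesic which hits $I_{2i}$ continues as
its image under $\tau$, and likewise for $I_{2i+1}$ and $\tau^{-1}$.

Around each endpoint of each $I_j$, consider the rectangle $|x|\le L$, $|y|\le w$,
where the $y$-axis is the line of $I_j$. For large $n$ these rectangles are
pairwise disjoint. At each cone point, two of them are glued into a double cover
of a rectangle, branched at its centre. Replace this double cover by the smooth
disc of Lemma~\ref{lemplug}, which we call a \emph{plug}.

Let $\Sigma'$ be the resulting surface and $Z$ the union of the plugs. It is
conical, the complement of its core being $\{r>R+2L\}$. Point 1) follows from
Lemmas~\ref{lemplug} and~\ref{lemsys}.

\step3{The wall reflects}
Consider an outgoing ray $(\theta,p)$ with $|p|\le r_0$. It crosses the circle
$\{r=R\}$ at the angle $\theta-\arcsin(p/R)$. Call it \emph{bad} if the crossing
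point is within $5w$ of a division point. For each $p$, the bad values of $\theta$
have measure $10w\Theta/\delta=10\delta\Theta$. By absolute continuity,
\begin{equation}\label{eqbad}
\nu\{v:\out(v)\text{ or }\out(-v)\text{ is bad}\}\longrightarrow0
\qquad\text{as }\delta\to0 .
\end{equation}

Suppose that the ray is not bad and crosses the circle at an angle in $A$. Use the
coordinates $(x,y)$ centred at the midpoint of the corresponding $I_j$. The two
nearest rectangles lie in $\delta/2-3w\le|y|\le\delta/2-w$, while the crossing
point has $|y|\le\delta/2-5w$. The ray makes an angle $O(\eta+r_0/R)$ with the
$x$-axis. For large $n$, its coordinate $y$ therefore varies by less than $w$ on
$|x|\le2L$. Hence it hits $I_j$ without meeting a plug. By symmetry, it then moves
inwards from the paired segment without meeting a plug.

The half-turn reverses the direction of the ray and displaces its line by at most
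$\delta$. So the geodesic now follows \emph{backwards} an outgoing ray
$(\theta',p')$ with
\begin{equation}\label{eqrefl}
\theta'=\theta\pm\eta,\qquad|p'-p|\le\delta .
\end{equation}

On the other hand, outgoing rays with $|p|\le r_0+1$ and with $\theta$ in a fixed
compact subset of $\T\setminus A$ meet neither a slit nor a plug when $R$ is large.

\step4{Proof of 2)}
We let $\delta\to0$, with $n$ so large that $R\to+\infty$. A geodesic of $\Sigma$
which returns to $U$ does so before leaving $Q$. Hence
$N_{\Sigma'}(U)\subset N_\Sigma(U)$.

Let $v\in N_\Sigma(U)$ be an escaping vector with $\beta(v)$ in the interior of
$A$. Since $\out$ is an open map, every outgoing ray close enough to $\out(v)$
belongs to a geodesic of $\Sigma$ coming from $U$. By \eqref{eqrefl}, for small
$\delta$, either $\out(v)$ is bad or the geodesic of $v$ in $\Sigma'$ returns to
$U$. Point 2) follows, for small $\delta$, from \eqref{eqA1}, \eqref{eqbad} and
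dominated convergence.

\step5{Proof of 3)}
Let $v\in V_\Sigma(C)\cap SQ$, with neither end in the finite set $\partial A$. If
both ends are outside $A$, then for small $\delta$ the geodesic of $v$ is the same
in $\Sigma'$ as in $\Sigma$, and $v\in V_{\Sigma'}(C\cup SZ)$.

Suppose that exactly one end is in $A$. After replacing $v$ by $-v$ if necessary,
it is $\beta(v)$. Suppose also that $\out(v)$ is not bad. The ray \eqref{eqrefl}
is $\out(v')$ for a vector $v'$ which tends to $v$ as $\delta\to0$. For small
$\delta$, we have $v'\in V_\Sigma(C)$, and $\alpha(v')$ stays away from $A$. The
geodesic of $v$ in $\Sigma'$ thus comes from infinity along $\gamma_v$, is
reflected once, and goes back to infinity along $\gamma_{-v'}$. It is scattered,
it misses $Z$, and it avoids $C$ because $C=-C$.

Its ends are $\alpha(v)$ and $\alpha(v')$. In case (a), they are distinct for
$\nu$-almost every $v$, by point 1) of Lemma~\ref{lemends} applied to $\Sigma'$.
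In case (b), point 2) of that lemma gives
$$
\alpha(v')-\alpha(v)=\beta(v')-\beta(v)=\pm\eta\ne0 .
$$
Point 3) now follows, for small $\delta$, from \eqref{eqA2}, \eqref{eqbad} and
dominated convergence.
\end{proof}

\subsection{Proof of Theorem \ref{thmflat}}\label{secflat}

Put $q_k=1/(k+10)$. We shall use the following elementary facts: the products
$$
\Pi_k=\prod_{l\ge k}(1-2q_l^2)
$$
are positive and tend to $1$, and a nonnegative sequence satisfying
$x_{k+1}\le(1-q_k)x_k+q_k^2$ tends to $0$.

We build conical surfaces $\Sigma_k$ with cores $Q_k$, and compact sets
$Z_k\subset Q_k$ containing the support of the curvature. We start from the
Euclidean plane $\Sigma_1$, with $Q_1$ the unit disc and $Z_1=\emptyset$. Let $U_k$
be the interior of $Q_k$, let $\nu_k$ be the Liouville measure on $SU_k$, and let
$E_k$ be the set of escaping vectors of $\Sigma_k$.

Apply Proposition~\ref{propwall} to $\Sigma_k$ with $q=q_k$ and $r_1=r_0+1$, with
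the return tests $(\nu_i|_{E_k},U_i)$ for $i\le k$, and with the avoidance test
$(\nu_1,SZ_k)$. This gives $\Sigma_{k+1}$, and we put $Z_{k+1}=Z_k\cup Z$. A vector
of $SQ_k$ which escapes in $\Sigma_{k+1}$ also escapes in $\Sigma_k$. So, if $\eps$
is small enough, the numbers $x_{i,k}=\nu_i(N_{\Sigma_k}(U_i)\cap E_k)$ and the
sets $V_k=V_{\Sigma_k}(SZ_k)$ satisfy
$$
x_{i,k+1}\le(1-q_k)x_{i,k}+q_k^2,\qquad
\nu_1(V_{k+1})\ge(1-2q_k^2)\,\nu_1(V_k).
$$

Let $\Sigma_\infty=\bigcup Q_k$. It is complete, because consecutive boundaries
$\partial Q_k$ are at distance at least $1$. By point 1) of the proposition, it has
bounded geometry and $-1\le K\le0$.

Let $E_\infty$ be the set of escaping vectors of $\Sigma_\infty$. For $k\ge i$, the
set $N_{\Sigma_\infty}(U_i)\cap E_\infty$ is contained in
$N_{\Sigma_k}(U_i)\cap E_k$. It is null, since $x_{i,k}\to0$. Now if
$v\in E_\infty\cap SU_i$, then $g_tv\in N_{\Sigma_\infty}(U_i)$ for some rational
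$t$, chosen just before the final exit from $U_i$. Hence $E_\infty$ is null. A ray
which does not escape spends an infinite time in some compact set, so the flow is
conservative.

Finally, the vectors of $SU_1$ which belong to $V_k$ for infinitely many $k$ form a
set of measure at least $\Pi_1\,\nu_1(SU_1)>0$. Any compact segment of the geodesic
of such a vector lies in $Q_k$ for large $k$, and there it misses $Z_k$. So these
vectors belong to $\Lambda$. The surface $\Sigma_\infty$ contains a plug, since the
geodesic flow of the plane is not conservative. Thus the complement of $\Lambda$ is
a nonempty open set.\qed

\subsection{Proof of Theorem \ref{thmneg}}

We keep the numbers $q_k$ and $\Pi_k$, and modify the previous construction in two
ways. After each wall we make the curvature negative on the core, and at each stage
we start protecting a finer family of invariant sets. The plan is as follows.
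\begin{enumerate}[Step 1:]
\item We define the tests attached to a stage.
\item We pass from one stage to the next.
\item We construct the limit surface.
\item We prove that its flow is conservative.
\item We prove that it has no ergodic component of positive measure.
\end{enumerate}

\step1{The tests}
Let $\Sigma_k$ be a conical surface with $K<0$ on the interior $U_k$ of its core
$Q_k$. The first one, $\Sigma_1$, is obtained from the plane by
Lemma~\ref{lemconf}, with $|K|\le1/2$. Let $\nu_k$ be the Liouville measure of
$\Sigma_k$ on $SU_k$. This measure is not changed at later stages. Curves parallel
and close to $\partial Q_k$ are strictly convex. So, by (F2), almost every vector
of $SQ_k$ is scattered. In particular the pairs $(\nu_i,U_i)$, $i\le k$, are return
tests.

Cut $\T$ into finitely many small open arcs. For each unordered pair $\{J,J'\}$ of
these arcs, possibly equal, consider the set of scattered $v\in SQ_k$ such that
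$(\alpha(v),\beta(v))$ lies in $(J\times J')\cup(J'\times J)$. Let $\mathcal P_k$ be
the family of these sets. They are disjoint, symmetric and open in $SQ_k$. Their
union has full measure, so their boundaries are null. If the arcs are small enough,
\begin{equation}\label{eqsmall}
\nu_i(\overline P)\le1/k\qquad\text{for all }P\in\mathcal P_k\text{ and }i\le k .
\end{equation}

Put $C_P=SQ_k\setminus P$. The pairs $(\nu_i|_P,C_P)$, for $i\le k$ and
$P\in\mathcal P_k$, are avoidance tests of type (a). Since the ends are constant
along orbits, Lemma~\ref{lemends} gives
\begin{equation}\label{eqfull}
\nu_i\bigl(P\cap V_{\Sigma_k}(C_P)\bigr)=\nu_i(P).
\end{equation}

\step2{The next stage}
Apply Proposition~\ref{propwall} to $\Sigma_k$, with $q=q_k$ and all the tests
introduced at the stages $1,\dots,k$. Take $r_1$ so large that the annulus
$\{r_0<r<r_1\}$ has width and conformal modulus at least $1$. Then apply
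Lemma~\ref{lemconf} to $\Sigma'$, with a small parameter $s=s_k$. Call the result
$\Sigma_{k+1}$.

A vector whose geodesic returns to $U_i$ in $\Sigma'$ keeps this property for small
$s$. So does a scattered vector whose orbit avoids a compact set. Ends are distinct
almost everywhere by Lemma~\ref{lemends}. By Fatou's lemma, we can therefore choose
$\eps$, and then $s_k$, so small that
\begin{align}
\nu_i\bigl(N_{\Sigma_{k+1}}(U_i)\bigr)&\le
(1-q_k)\,\nu_i\bigl(N_{\Sigma_k}(U_i)\bigr)+q_k^2,\label{eqN}\\
\nu\bigl(V_{\Sigma_{k+1}}(C)\bigr)&\ge(1-2q_k^2)\,\nu\bigl(V_{\Sigma_k}(C)\bigr)
\label{eqV}
\end{align}
for all $i\le k$ and all the avoidance tests $(\nu,C)$ introduced so far.

\step3{The limit surface}
Each $s_k$ can be taken as small as we please in terms of the earlier choices. We
use this freedom to ensure the following.
\begin{enumerate}[(i)]
\item On each $Q_i$ the metrics of $\Sigma_k$, $k\ge i$, converge in $C^\infty$, and
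lengths change by a total factor between $1/2$ and $2$.
\item The $k$-th conformal change increases $\sup|\nabla^jK|$ by less than
$2^{-k-1}$ for each $j\le k$, and $\sys\Sigma_{k+1}>1/4$.
\item For $i\le k$, fix at stage $k$ a compact set
$H_{i,k}\subset SU_i\setminus N_{\Sigma_k}(U_i)$ which exhausts this open set up to
$\nu_i$-measure $1/k$. In the limit metric, the geodesics issued from $H_{i,k}$
still meet $U_i$ at some time $t\ge1$.
\end{enumerate}
Condition (iii) can be met because, by compactness, it holds for all metrics in a
$C^2$-neighbourhood of the metric of $\Sigma_k$ on $Q_k$.

Let $\Sigma_\infty=\bigcup Q_k$, with the limit metric. It is complete by (i) and
the choice of $r_1$. Each conformal change replaces $K$ by a function which is at
most $e^{-2su}K$. So (i) implies that $K<0$ in the limit. By (ii) and point 1) of
Proposition~\ref{propwall}, we have $K\ge-1$, and each $\nabla^jK$ is bounded.

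A loop of length less than $1/8$ lies in some $Q_k$ and has length less than $1/4$
in $\Sigma_k$. It is contractible in $\Sigma_k$, hence in its retract $Q_k$. Thus
$\Sigma_\infty$ has bounded geometry.

Infinitely many disjoint annuli of modulus at least $1$ separate $Q_1$ from
infinity. So $Q_1$ has zero capacity, which means that Brownian motion is
recurrent.

\step4{Conservativity}
By \eqref{eqN}, we have $\nu_i(N_{\Sigma_k}(U_i))\to0$ as $k\to+\infty$. By (iii),
$$
\nu_i\bigl(N_{\Sigma_\infty}(U_i)\bigr)\le\nu_i\bigl(N_{\Sigma_k}(U_i)\bigr)+1/k .
$$
Since $\nu_i$ is equivalent to the Liouville measure of $\Sigma_\infty$ on $SU_i$,
each set $N_{\Sigma_\infty}(U_i)$ is null. As in \S\ref{secflat}, the flow is
conservative.

\step5{Ergodic components}
For $P\in\mathcal P_k$, let $B_P$ be the set of vectors whose orbit in
$S\Sigma_\infty$ avoids the open set $SU_k\setminus\overline P$. It is closed and
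invariant. By \eqref{eqsmall},
\begin{equation}\label{eqB1}
\nu_i(B_P)\le1/k\qquad\text{for }i\le k .
\end{equation}
Geodesics of $\Sigma_l$ converge to those of $\Sigma_\infty$ on compact time
intervals as $l\to+\infty$. So a vector which lies in $V_{\Sigma_l}(C_P)$ for
infinitely many $l$ belongs to $B_P$. By \eqref{eqfull} and \eqref{eqV}, this gives
$\nu_i(P\cap B_P)\ge\Pi_k\,\nu_i(P)$. Summing over $P$, we obtain
\begin{equation}\label{eqB2}
\nu_i\Bigl(\bigcup_{P\in\mathcal P_k}B_P\Bigr)\ge\Pi_k\,\nu_i(SU_i).
\end{equation}

Suppose that the flow is ergodic on an invariant set $\mathcal E$ of positive
measure. Choose $i$ with $a=\nu_i(\mathcal E)>0$, and let $k>\max(i,1/a)$. Up to
null sets, $\mathcal E$ is either contained in $B_P$ or disjoint from it. The first
case is excluded by \eqref{eqB1}. Then \eqref{eqB2} gives
$a\le(1-\Pi_k)\,\nu_i(SU_i)$. This is impossible for large $k$, and
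Theorem~\ref{thmneg} follows.\qed

\appendix
\section{Technical lemmas}

\begin{lema}\label{lemarcs}
Cut $\T$ into $n$ equal arcs, select each one independently with probability $q$,
and let $A$ be the union of the selected arcs. Let $\mu_1$ be a finite measure on
$\T$ without atoms. Let $\mu_2$ be a finite measure on $\T^2$ which gives no mass to
the diagonal and whose marginals have no atoms. Then, in probability as
$n\to+\infty$,
$$
\mu_1(A)\to q\,\mu_1(\T)\qquad\text{and}\qquad\mu_2(A\times A)\to q^2\mu_2(\T^2).
$$
\end{lema}

\begin{proof}
The pairs whose two coordinates lie in the same arc have $\mu_2$-measure $o(1)$. So
the expectation of $\mu_2(A\times A)$ tends to $q^2\mu_2(\T^2)$. For $z,z'\in\T^2$,
the events $z\in A\times A$ and $z'\in A\times A$ are independent unless a
coordinate of $z$ and a coordinate of $z'$ share an arc. Such couples $(z,z')$ have
$\mu_2\otimes\mu_2$-measure $o(1)$, so the variance tends to $0$. The argument for
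$\mu_1$ is the same.
\end{proof}

\begin{lema}\label{lemcone}
Let $0<e\le1$ and $\rho>0$. In a flat cone of angle $2\pi(1+e)$, the disc of radius
$\rho$ about the vertex can be replaced by a disc which makes the surface smooth,
with
$$
K\le0\qquad\text{and}\qquad|\nabla^jK|\le c_j\,e\,\rho^{-2-j},
$$
where the $c_j$ are universal. The two discs are $2$-bi-Lipschitz equivalent
relative to their boundaries.
\end{lema}

\begin{proof}
By scaling, assume that $\rho=1$. Fix a smooth convex function $\chi$ with
$\chi(s)=0$ for $s\le1/4$ and $\chi(s)=s-1/2$ for $s\ge3/4$. Consider the metric
$ds^2+f(s)^2d\psi^2$, where $\psi\in\R/2\pi\Z$ and $f(s)=s+e\chi(s)$. It is
Euclidean for $s\le1/4$. For $s\ge3/4$ it is the given cone, with radial coordinate
$s-e/(2+2e)$. Its curvature $-e\chi''/f$ satisfies the bounds. Since
$s\le f(s)\le(1+e)s$ and $e/(2+2e)\le1/4$, the linear radial map between the two
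discs is $2$-bi-Lipschitz.
\end{proof}

The next lemma removes a cone point of angle $4\pi$ with uniform bounds on the
curvature, inside a region which is arbitrarily thin when seen from a given
direction.

\begin{lema}\label{lemplug}
There are constants $A_0=1/2,A_1,A_2,\dots$ with the following property. Let
$\mathcal C$ be the double cover of the $(x,y)$-plane branched at the origin. For
each $w\in(0,1)$ there is $L\ge10$ such that the preimage of $[-L,L]\times[-w,w]$ in
$\mathcal C$ can be replaced by a disc which makes the surface smooth, with $K\le0$
and $|\nabla^jK|\le A_j$ for all $j$.
\end{lema}

\begin{proof}
Fix $\rho_0\ge10$ with $c_0\rho_0^{-2}\le1/2$. Choose $\sigma\in(0,1/10)$ such that
$\sigma\le\exp(-1/w)$ and $c_0\,\sigma\,(w/2)^{-2}\le1/2$. Put
$L'=2\rho_0\cot\sigma$ and $L=L'+1$.

The cone $\mathcal C$ is a union of four half-planes bounded by lifts of the
$x$-axis. Slit it along the four \emph{prongs} which cover the segments
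$[-L',0]\times\{0\}$ and $[0,L']\times\{0\}$. The resulting hole is bounded by four
segments of length $2L'$, one in each half-plane. To each of them attach the base
of a flat isosceles triangle with base angles $\sigma$, hence of height $2\rho_0$.
At the tip of each prong, glue together the two slanted sides which start there.

This closes the hole with a disc. The new surface has five cone points: the four
tips, of angle $2\pi+2\sigma$, and the common apex of the triangles, of angle
$4\pi-8\sigma$. Apply Lemma~\ref{lemcone} with $\rho=\rho_0$ at the apex, and with
$\rho=w/2$ at the tips. The five discs involved are disjoint and lie in the part
which replaces the preimage of the rectangle. We get $|K|\le1/2$. The higher
derivatives are bounded independently of $w$, because $\exp(-1/w)\,w^{-2-j}$ is
bounded on $(0,1)$ for each $j$.
\end{proof}

\begin{lema}\label{lemsys}
For large $n$, the surface built in Step~2 of the proof of
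Proposition~\ref{propwall} satisfies $\sys\Sigma'\ge\min(\sys\Sigma,1/2)$.
\end{lema}

\begin{proof}
We may assume that $A\ne\emptyset$. Let $c$ be a loop of $\Sigma'$ shorter than
this minimum. Suppose first that $c$ meets $Q\cup\{r\le r_0+2\}$. It is then a
contractible loop of $\Sigma$. Coning off a lift in the universal cover contracts it
within distance $1$ of itself, and this region is unchanged in $\Sigma'$.

Otherwise, let $\Sigma^p$ be the surface obtained after inserting the triangles of
Lemma~\ref{lemplug}, but before smoothing. By Lemma~\ref{lemcone}, we may regard $c$
as a loop of length at most $1$ in $\Sigma^p$. Projecting each triangle orthogonally
onto its base defines a $1$-Lipschitz map $\varpi$ from $\Sigma^p$ to the surface
with cone points of angle $4\pi$. The gluings $\tau$ preserve $r$ along the slits.
So $r$ is a $1$-Lipschitz function on that surface, and we pull it back to
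$\Sigma^p$. There are three cases.

\begin{itemize}
\item The loop has a point where $|r-R|\ge3$. Then $\varpi(c)$ lies in a Euclidean
disc of radius $1$ which misses the segments $I_j$. The preimage of this disc is
obtained by inserting strips along finitely many disjoint segments, so it is a disc.
\item The loop lies in the band $\{|r-R|<3\}$ and meets a slanted side of a
triangle. The meeting point is then within distance $5$ of the apex. So $c$ lies in
the conical disc of radius $\rho_0$ about this apex.
\item The loop lies in the band and meets no slanted side. Before the triangles are
inserted, the prongs cut the band into discs: one between any two consecutive
segments $I_j$, and two for each handle, containing respectively its inner and its
outer banks. The loop stays in one of these discs, enlarged by the parts of the two
adjacent triangles which lie in the band. This set is simply connected.
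\end{itemize}
In each case $c$ is contractible.
\end{proof}

\begin{lema}\label{lemconf}
Let $(\Sigma,g)$ be a conical surface with core $Q$, and let
$Q^+=Q\cup\{r\le r_0+3\}$. There is a smooth subharmonic function $u$, bounded from
below and radial outside $Q^+$, such that for every $s>0$ the metric $e^{2su}g$ is
conical with core $Q^+$ and has negative curvature on the interior of $Q^+$.
\end{lema}

\begin{proof}
Choose a smooth function $h(r)$ on $[r_0,+\infty)$ with $h'>0$ and $h(r_0+1)=0$,
such that $(rh')'>0$ for $r<r_0+3$ and $rh'=1$ for $r\ge r_0+3$. Choose a smooth
function $u_1$ on $Q^+$ with $\Delta u_1=1$. For a large constant $c$, we have
$ch<u_1-1$ near $\{r=r_0\}$, and $ch>u_1+1$ on $\{r_0+2\le r\le r_0+3\}$. Let $u$
be equal to $u_1$ on $Q$, to $ch$ on $\{r\ge r_0+2\}$, and to a regularized maximum
of the two functions in between.

Then $\Delta u>0$ on the interior of $Q^+$, and $u=c\log r+\text{const}$ outside.
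The curvature of $e^{2su}g$ is $e^{-2su}(K-s\Delta u)$. Outside $Q^+$, this metric
is a cone of angle $(1+sc)\Theta$.
\end{proof}

\end{document}
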